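# The Range of the Skewness Exponent in Turbulent Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct homogeneous, isotropic, volume preserving random flows with exact Kolmogorov scaling whose three point Hopf equation can be analyzed rigorously. In a mean gradient the second moment of the scalar increment scales as $r^{2/3}$ and the third as $r^\lambda$, where $\lambda$ is any prescribed number strictly between $2/3$ and $5/3$. The small scale skewness can therefore decay, tend to a nonzero constant, or diverge. The exponent can be varied while all two particle statistics are held fixed. The flows are white in time and non Gaussian, and no closure or model damping is used.

---

The Kolmogorov–Obukhov–Corrsin theory (K41) makes two predictions for a scalar obeying

$$\partial_t\Theta+v\cdot\nabla\Theta=\kappa\nabla^2\Theta,\qquad \nabla\cdot v=0,\tag{1}$$

with a mean gradient, $\Theta=g\cdot x+\theta$.$^1$ Increments across an inertial range distance $r$ should have $\langle\delta\theta^2\rangle\sim r^{2/3}$ and $\langle\delta\theta^3\rangle\sim r^{5/3}$, so that their skewness vanishes as $r\to0$ and isotropy is restored. The measured third moment has an exponent $\lambda$ close to 1, and the skewness does not vanish.$^2$

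Shraiman and Siggia$^3$ attributed this to a $p$-wave zero mode of the Hopf operator. They added a phenomenological damping of strength $\alpha$ to the $SL(n,R)$ symmetric Batchelor operator and found $\lambda=1+O(\alpha)$, with a correction that depends on the damping chosen. Their operator is not derived from a flow. In Kraichnan's Gaussian ensemble, where the Hopf equation is exact, $\lambda$ was later computed in three perturbative limits$^4$ and numerically.$^5$ It is about 1.4 for Kolmogorov scaling in three dimensions, so there the skewness decays. Perturbation theory also shows that exponents depend on the correlation time of the velocity.$^6$ Recent rigorous work establishes anomalous scaling of absolute moments in very rough steady flows,$^7$ and Richardson and Obukhov–Corrsin–Yaglom laws in a kinematic model.$^8$ We know of no homogeneous, isotropic K41 flow for which the skewness has been proved to persist, and of no determination of the values $\lambda$ can take.

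In this report we show that every value between $2/3$ and $5/3$ occurs. As in Kerstein's linear eddy model and its relatives,$^9$ the flow is a Poisson sequence of instantaneous rearrangements, with molecular diffusion in between. In dimension $d\ge2$ an "eddy" replaces $\Theta$ by $\Theta\circ\phi$, where

$$\phi(x)=x+\sigma L\,n\,u(q\,n\cdot x+\varphi),\qquad q=2\pi M/L.\tag{2}$$

Here $n$ is a unit vector, $\sigma=\pm1$ and $M$ is a positive integer. The profile $u$ has period $2\pi$, takes the values $\pm1$, and has mean zero:

$$u(y)=-\operatorname{sgn}y\quad(\pi/3<|y|<\pi),\qquad u(y)=\operatorname{sgn}\cos Py\quad(|y|<\pi/3),\tag{3}$$

with $P$ a multiple of 3. Each slab moves by a whole number of periods, so $\phi$ is a volume preserving bijection.$^{10}$

Eddies occur at the rate $L^{-1-\gamma}dL$, with $\gamma=2/3$ throughout. The direction $n$ and phase $\varphi$ are uniform, and $M$ is uniform on the integers in $[M_0,KM_0]$. The sign $\sigma$ has a small mean, the *bias*,

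$$\epsilon_M=\epsilon\,(2\pi M)^{-b}\,M^{-1}/\langle M^{-1}\rangle,\qquad 0<b<1.\tag{4}$$

This ensemble is stationary and invariant under translations, rotations, reflections and the K41 rescaling $x\to\Lambda x$, $t\to\Lambda^{2/3}t$.

To obtain a finite inertial range we keep only $L\le1$ and $q\le C_0\kappa^{-3/4}$, with $C_0$ large. We also add isotropic "outer" eddies of the form (2), with fixed $L_*$, $q_*$ and $\sigma=1$, at the rate $L_*^{-2-\gamma}$. They serve only to guarantee a nonzero amplitude. Starting from $\theta=0$, let $t\to\infty$ and then $\kappa\to0$, and define

$$S_2(r)=\langle(\theta(re)-\theta(0))^2\rangle,\qquad S_3(r)=\langle(\hat g\cdot e)(\theta(re)-\theta(0))^3\rangle ,$$

where the average includes the unit vector $e$. Our result is the following.

*Let $d\ge2$ and let $\mathcal I$ be a compact subinterval of $(2/3,5/3)$. The parameters $P,K,M_0,q_*,L_*$ can be fixed so that for every $\lambda\in\mathcal I$ there is a bias (4), with $b=\lambda-\gamma$, for which*

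$$S_2(r)\sim A_2|g|^2r^{2/3},\qquad S_3(r)\sim A_3|g|^3r^{\lambda}\qquad(r\to0),\tag{5}$$

*with $A_2,A_3>0$. The law of the motion of two particles, and the whole function $S_2$, are independent of $\lambda$.*

The last statement is immediate. Two signs of zero mean have a joint law that is invariant under reversing both, so two particles cannot detect $\sigma$.

To prove (5) we first treat the operator without cutoffs, splitting it into a solvable part and a small remainder, and then match to the integral scale. The five parameters are taken large in the order listed. All bounds used to choose them are uniform for $\lambda\in\mathcal I$ and bounded $\epsilon$.

An eddy multiplies $e^{ik\cdot x}$ by $\cos(Lk\cdot n)+i\sigma u\sin(Lk\cdot n)$. Write the three point correlator as the Fourier transform of a measure $B$ on triads $k=(k_1,k_2,k_3)$ with $\sum k_j=0$, and put $s_j=\sin(Lk_j\cdot n)$, $c_j=\cos(Lk_j\cdot n)$. Let $u_m$ be the Fourier coefficients of $u$. For an integer triple $\mathbf m$ of zero sum, let $\tau_{\mathbf m}=\operatorname{Im}(u_{m_1}u_{m_2}u_{m_3})$. Averaging over $\varphi$ gives the Hopf equation, which apart from diffusion reads

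$$\frac{d}{dt}\int\psi\,dB=\int\mathcal L\psi\,dB+\mathcal S(\psi).$$

The source $\mathcal S$ is due to $g$, and

$$\begin{aligned}\mathcal L\psi=-\Omega\psi&-\int_{\mathcal E}\sum_{\rm cyc}s_1s_2c_3\sum_m|u_m|^2\,\psi(k_1+mqn,\,k_2-mqn,\,k_3)\\&+\int_{\mathcal E}\epsilon_M\,s_1s_2s_3\sum_{\mathbf m}\tau_{\mathbf m}\,\psi(k+\mathbf m qn).\end{aligned}\tag{6}$$

Here $\int_{\mathcal E}$ is $\int L^{-1-\gamma}dL$ together with the average over $M$ and $n$. The real part of $u_{m_1}u_{m_2}u_{m_3}$ has cancelled under $(n,\mathbf m)\to(-n,-\mathbf m)$. The damping is

$$\Omega=\int_{\mathcal E}(1-c_1c_2c_3)=\tfrac12\int_{\mathcal E}\sum_js_j^2=\omega\sum_j|k_j|^\gamma,\qquad\omega>0 .$$

Thus an eddy kicks either two legs of the triad or all three, and the bias enters only the triple kick. Since $u_0=0$ and $u_m=O(1/|m|)$, the sums $\sum|u_m|^2|m|^\zeta$ and $\sum|\tau_{\mathbf m}||\mathbf m|^\zeta$ converge for $\zeta<1$. We use this below without comment.

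Put $\mathcal L=-\Omega(1-T)$ and $h_r(k)=\langle n\prod_j\sin(rk_j\cdot n)\rangle_n$. Then $S_3(2r)=-8i\,\hat g\cdot\int h_r\,dB$. In a steady state $\int h_r\,dB=\mathcal S(\psi_r)$, where $\mathcal L\psi_r=-h_r$, so the object to compute is

$$\psi_r=\sum_{j\ge0}T^jf_r,\qquad f_r=h_r/\Omega.\tag{7}$$

For large $M_0$ a triple kick leaves the triad nearly collinear and nearly independent of its former shape. The solvable part $T_1$ of $T$ is the triple term with $k+\mathbf mqn$ replaced by $\mathbf mqn$. We work in the $p$-wave sector, which consists of vector valued $\psi$, symmetric in the legs, with $\psi(Ok)=O\psi(k)$ for all orthogonal $O$. There $\psi(\mathbf mqn)$ is parallel to $n$, so

$$T_1\psi=\int_0^\infty\frac{dL}{L^{1+\gamma}}\,\big\langle\epsilon_M\,\ell_{2\pi M/L}(\psi)\big\rangle_M\,f_L,\qquad \ell_q(\psi)=\sum_{\mathbf m}\tau_{\mathbf m}\,n\cdot\psi(\mathbf mqn).\tag{8}$$

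To control the remainder, set

$$\nu=b/2,\qquad\delta=\min(b,1-b)/50,\qquad a=b+2\delta,$$

and for $|\beta-b|\le\delta$ put $\mu=a-\beta\in[\delta,3\delta]$. These choices give

$$a+\delta<1,\qquad \nu+\mu<a-\nu+\mu<\gamma,\qquad a+\mu<\gamma+2/5.\tag{9}$$

Let $|k|$ and $\rho$ be the lengths of the longest and shortest legs. Define the weights $w_\beta=\rho^a|k|^{-\mu}$ and $\tilde w_\beta=w_\beta\rho^{-\nu}$, and let $\|\psi\|_\beta$ be the least constant with

$$|\psi|\le\|\psi\|_\beta\,w_\beta,\qquad|\psi(k)-\psi(k')|\le\|\psi\|_\beta\,|k-k'|^\nu\big[\tilde w_\beta(k)+\tilde w_\beta(k')\big].\tag{10}$$

Finally, let $|T|$ be the positive operator obtained by replacing $s_j$ by $\min(1,L|k_j|)$, $c_j$ by 1, and all coefficients by their moduli. We claim that, with $C$ independent of $M_0$,

$$|T|\tilde w_\beta\le CM_0^{-\delta}\tilde w_\beta,\tag{11a}$$

$$\|T-T_1\|_\beta\le CM_0^{-\delta},\qquad\|T_1\|_\beta\le CM_0^{\beta-b},\qquad\|f_r\|_\beta\le Cr^{\gamma+\beta}.\tag{11b}$$

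By scaling we may take $|k|=1$. A superscript $+$ denotes a value after the kick, and $Q=|m|q$ or $Q=\max|m_j|q$ is the size of the kick. Since $d\ge2$,

$$\langle|p+Qn|^{-\zeta}\rangle_n\le C\max(|p|,Q)^{-\zeta}\qquad(0<\zeta<1).\tag{12}$$

For (11a), consider first a pair kick. If it spares the shortest leg, then $\rho^+\le\rho$ and its amplitude is at most $\min(1,L)^2$. Otherwise $\rho^+\le1$ and the amplitude is at most $(L\rho)^{a-\nu}\min(1,L)$. By (12) and (9), pair kicks contribute at most

$$C\rho^{a-\nu}\int L^{-1-\gamma}\min(L,L^{a-\nu})\,(L/M_0)^\mu\,dL\le CM_0^{-\mu}\rho^{a-\nu}.\tag{13}$$

A triple kick has amplitude at most $\rho^{a-\nu}\min(L^2,L^{a-\nu})$, and $\tilde w_\beta^+\le(1+Q)^{\beta-\nu}$. Including the bias, it contributes at most $CM_0^{\beta-\nu-b}\rho^{a-\nu}$. This proves (11a).

For (11b), the second condition in (10) follows from the first, up to a constant, unless $\Delta=|k-k'|\le\rho/4$. In that case the legs of $k$ and $k'$ are comparable, and $\Omega$ changes by a relative amount $O(\Delta/\rho)$. The part of the difference that comes from the argument of $\psi$ is bounded by (11a). In the part that comes from the amplitudes, each $s_j$ or $c_j$ changes by at most

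$$\min(2,L\Delta)\le2(\Delta/\rho)^\nu(1+L\rho)^\nu\min(1,L\rho).$$

It therefore suffices to verify the first condition in (10) with every amplitude bound multiplied by $(1+L\rho)^\nu$. We include this factor from now on, and take $\|\psi\|_\beta=1$.

The triple amplitude is then bounded both by $C\rho^a\min(L^2,L^a)$ and by $C\min(L^2,L^\nu)$. The first bound gives the estimates of $f_r$ and $T_1$ directly. For the rest of the triple term,

$$|\psi(k+\mathbf mqn)-\psi(\mathbf mqn)|\le C(Q^{\beta-\nu}+\rho^a),$$

by the second condition in (10) when $Q\ge1/4$ and by the first when $Q<1/4$. Use the first amplitude bound with $Q^{\beta-\nu}$ and the second with $\rho^a$. Both integrals converge by (9), and the result is at most $CM_0^{\beta-\nu-b}\rho^a$.

For the pair kicks let $k_1$ be the shortest leg. The kick of legs 2 and 3 has $\rho^+\le\rho$ and gives at most $CM_0^{-\mu}\rho^a$, as in (13). The other two need cancellations. Put

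$$\psi_{12}=\psi(k_1+mqn,\,k_2-mqn,\,k_3),\qquad\psi_{13}=\psi(k_1-mqn,\,k_2,\,k_3+mqn).$$

Because the three angles sum to zero,

$$2s_1s_2c_3\,\psi_{12}+2s_1s_3c_2\,\psi_{13}=-s_1^2(\psi_{12}+\psi_{13})+(s_3^2-s_2^2)(\psi_{12}-\psi_{13}).\tag{14}$$

Both triads have $\rho^+\le\min(1,\rho+Q)$ and $|k^+|\ge\max(1,Q)/3$. Reversing the second and exchanging its last two legs brings it within $2\rho$ of the first. Since $\psi$ is odd and symmetric, (10) gives

$$|\psi_{12}+\psi_{13}|\le C\rho^\nu Q^{-\mu},\qquad|\psi_{12}|+|\psi_{13}|\le C\big[\rho^aQ^{-\mu}+\min(Q^a,Q^{-\mu})\big].$$

The amplitude $s_1^2$ is at most $C\rho^{a-\nu}\min(L,L^{a-\nu})$. The amplitude $s_3^2-s_2^2$ is at most $C\min(1,L\rho)(1+L\rho)^\nu$. Hence every term except the one containing $\min(Q^a,Q^{-\mu})$ is at most $C\rho^a$ times the integral in (13).

For that last term we average over $M$ at fixed $q$ and $n$, which leaves $\psi_{12}$ and $\psi_{13}$ unchanged. With $L_0=2\pi M_0/q$, the rate is $(M_0/M)^\gamma L_0^{-1-\gamma}dL_0$. The averaged amplitude is $[\Phi(k_2)-\Phi(-k_3)]/2$, where

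$$\Phi(p)=\big\langle(M_0/M)^\gamma\cos(4\pi Mp\cdot n/q)\big\rangle_M .$$

Summation by parts bounds $|\Phi|+|\nabla\Phi|/L_0$ by $C\min\big(1,|M_0\sin(2\pi p\cdot n/q)|^{-2/5}\big)$. A component of $n$ has a density in $L^{9/5}$, so Hölder's inequality gives

$$\big\langle|\Phi|+|\nabla\Phi|/L_0\big\rangle_n\le C\,[1+\min(L_0,M_0)]^{-2/5}\qquad(1/4\le|p|\le2).\tag{15}$$

The bounds on this amplitude and on its change under $k\to k'$ thus gain the factor (15). The last term is at most

$$C\rho^a\int\frac{\min(L_0,L_0^a)\,\min(q^a,q^{-\mu})}{L_0^{1+\gamma}\,[1+\min(L_0,M_0)]^{2/5}}\,dL_0\le C\rho^a\big(M_0^{-\mu}+M_0^{a-\gamma-2/5}\big).$$

By (9) this completes the proof of (11).

The Hopf equation now reduces to a scalar renewal equation. Let $\chi_r=(1-T+T_1)^{-1}f_r$, which exists for all $|\beta-b|\le\delta$ by (11b). The operators commute with dilations, so $\ell_q(\chi_r)=q^{-\gamma}G(qr)$ with $|G(x)|\le C\min(x^{\lambda-\delta},x^{\lambda+\delta})$. At $\beta=b-\delta/2$ both $T_1$ and $T-T_1$ are small, and (7) can be resummed using (8):

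$$\psi_r=\chi_r+\int_0^\infty\mathcal R(r/L)\,\chi_L\,\frac{dL}{L},\qquad\mathcal R=\sum_{j\ge1}N^{*j}.\tag{16}$$

Here $*$ is multiplicative convolution and $N(x)=\langle\epsilon_M(2\pi M)^{-\gamma}G(2\pi Mx)\rangle$. In terms of the Mellin transform $\hat G(z)=\int G(x)x^{-1-z}dx$,

$$\hat N(z)=\epsilon\,\hat G(z)\,\frac{\langle M^{-1}(2\pi M)^{z-\lambda}\rangle}{\langle M^{-1}\rangle}.\tag{17}$$

The exponents are the roots of $\hat N=1$. By (11b), $\hat G=F+O(M_0^{-\delta})$ uniformly for $|\operatorname{Re}z-\lambda|\le\delta/2$, where $F$ is computed with $f_r$ in place of $\chi_r$. The identity $\prod_j\sin m_jx=-\frac14\sum_j\sin2m_jx$ gives it explicitly:

$$F(z)=\frac{2^{z-2}\,\Gamma(2-z)\sin(\pi z/2)\,\langle|n_1|^{1+z}\rangle}{\omega z}\sum_{\mathbf m}\tau_{\mathbf m}\frac{\sum_j\operatorname{sgn}(m_j)|m_j|^z}{(z-1)\sum_j|m_j|^\gamma}.\tag{18}$$

The singularity at $z=1$ is removable.

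The profile (3) was chosen to make $F(\lambda)>0$. At $z=\lambda$ the last fraction in (18) has the sign of $m_1m_2m_3$, and by the bounds on $f_r$ it is $O(w_b(\mathbf m))$. Split $u$ into its odd part $U$, supported on $|y|>\pi/3$, and its even part $V$. Then $U_m=-3i(-1)^m/2\pi m$ if 3 does not divide $m$, and $U_m=0$ otherwise. The $UUU$ part of $\tau_{\mathbf m}$ is therefore $(3/2\pi)^3/m_1m_2m_3$ or zero. Its contribution to (18) is positive and independent of $P$.

Since the $V_m$ are real, only the $UVV$ terms remain. Their total is at most $C(\sum|V_m||m|^{-\delta})^2$, with $C$ independent of $P$. As $P\to\infty$ each $V_m$ tends to zero. By Young's inequality the sequence $V_m$ stays bounded in every $\ell^p$ with $p>1$. The sum therefore tends to zero, and we fix $P$ so that $F(\lambda)>0$.

For large $M_0$, continuity in $\epsilon$ now supplies a value $\epsilon=1/F(\lambda)+O(M_0^{-\delta})$ with $\hat N(\lambda)=1$ exactly. This defines the bias. The root is simple, since $\hat N'(\lambda)=\ln M_0+O(1)$.

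We must also show that it is the leading root. As $M_0\to\infty$,

$$|\hat N(\lambda+i\eta)|^2\to\left|\frac{F(\lambda+i\eta)}{F(\lambda)}\right|^2\left(\frac{\sin(\frac12\eta\ln K)}{\frac12\eta\ln K}\right)^2\le\frac{1+C\eta^2}{1+\eta^2\ln^2K/12},$$

locally uniformly with two derivatives, and with $C$ independent of $K$. For large $|\eta|$ we have $|\hat N|<1/2$ by the Riemann–Lebesgue lemma applied to $F$. So if $K$ and then $M_0$ are large, $|\hat N(\lambda+i\eta)|<1$ for every $\eta\ne0$. On the line $\operatorname{Re}z=\lambda-\delta/2$ we have $\hat N=O(M_0^{-\delta/2})$. By the maximum principle and the decay at large $|\eta|$, the only root in some strip $\lambda-\delta/2\le\operatorname{Re}z\le\lambda+\delta'$, with $0<\delta'<\delta/2$, is $\lambda$.

The transform of $\mathcal R-N$ is $\hat N^2/(1-\hat N)$, which is integrable on both edges of this strip by Plancherel's theorem. Shifting the contour gives $\mathcal R(x)=x^\lambda/\hat N'(\lambda)+O(x^{\lambda+\delta'})$ for all $x>0$. Inserting this in (16), and using the bounds on $\chi_L$ at $\beta=b\pm\delta$, we obtain

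$$\psi_r=\frac{r^\lambda\,\Psi}{\hat N'(\lambda)}+O\big(r^{\lambda+\delta'}w_{b+\delta'}\big),\qquad\Psi=\int_0^\infty\chi_L\,\frac{dL}{L^{1+\lambda}}.\tag{19}$$

The zero mode $\Psi$ satisfies $|\Psi|\le Cw_b$ and $\ell_q(\Psi)=q^b\hat G(\lambda)>0$.

We next restore the integral scale. Primes on $\mathcal L$, $\Omega$, $T$, $\psi_r$ and $\Psi$ refer to the flow with $L\le1$ together with the outer eddies. All its eddies have $q\ge1$, and $\Omega'\ge C^{-1}\min(|k|^2,|k|^\gamma)$. Write $\tilde w=\tilde w_b$ and $\bar w=\rho^{a-\nu}\max(1,|k|)^{-2\delta}\le\tilde w$.

Consider eddies with given $L\ge1$ and $q\le\bar q$, and suppose $\max(|k|,q)\ge1$. Per unit rate, the moduli of their kick terms applied to $\tilde w$ add up to at most

$$C(\bar q)\,L^{a-\nu}\min(1,L|k|)^2\,\bar w.\tag{20}$$

Indeed (12) handles the factor $|k^+|^{-2\delta}$, and $\rho^+\le\rho$ if the shortest leg is spared. If it is kicked, the amplitude contains $\min(1,L\rho)$ and $\rho^+\le\rho+Q$. For a pair kick with $L|k|<1$ one uses $\rho^+\le|k|$ instead. Since $w_\beta\le\tilde w(1+|k|)^{\nu+\delta}$, the same bound holds for $w_\beta$ with an extra factor $(1+|k|)^{\nu+\delta}$.

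It follows that

$$|T'|\tilde w\le\tfrac12\bar w.\tag{21}$$

The outer eddies contribute $C(q_*)L_*^{a-\nu-\gamma}\bar w$ by (20), which is small. The eddies with $L\le1$ are covered by (11a) when $|k|\ge1$. When $|k|<1$, their pair amplitude times $(\rho^+)^{a-\nu}$ is at most $L^2|k|^2\rho^{a-\nu}$, and their triple amplitude is at most $L^3|k|^2\rho$. The factors $(L/M_0)^{2\delta}$ and $\epsilon_M(1+Q)^\nu$ then make these terms small too.

Let $\psi^>$ and $\psi^<$ be the restrictions of $\psi$ to $|k|\ge1$ and $|k|<1$, and put

$$E\psi=\big[\mathcal L'\psi^>-(\mathcal L\psi)^>\big]/\Omega' .$$

This equals $(\mathcal L'-\mathcal L)\psi/\Omega'-T'\psi^<$ for $|k|\ge1$, and $T'\psi^>$ for $|k|<1$. If $|\psi|\le w_\beta$, then $|E\psi|\le C\bar w$. For $\mathcal L'-\mathcal L$ and for the outer eddies this follows from (20), because $a-\nu<\gamma$ and $\nu+\delta<\gamma$. For $T'\psi^<$ it follows from (21), because $|\psi^<|\le\tilde w$. For $|k|<1$ and $L\le1$ it follows from the amplitudes just given. From here on $C$ may depend on $M_0$, but not on $q_*$ or $L_*$ once $L_*$ is large enough given $q_*$.

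By (11a), $\psi_r=O(\tilde w)$ at fixed $r$. By (21), the equation $\mathcal L'\psi_r'=-h_r$ has a unique solution that is $O(\tilde w)$, and substitution shows that it is

$$\psi_r'=\psi_r^>+(1-T')^{-1}\big[E\psi_r+h_r^</\Omega'\big].\tag{22}$$

The last term in the bracket is $O(r^3\bar w)$. Thus (19) holds for $\psi_r'$ as $r\to0$, with error $O(r^{\lambda+\delta'})(w_{b+\delta'}+\tilde w)$ and with $\Psi$ replaced by $\Psi'=\Psi+O(\tilde w)$.

The second moment is simpler. The analogue of (6) generates a Markov process in which a wavevector $p$ jumps to $p+mqn$ at the rate $|u_m|^2\sin^2(Lp\cdot n)$ per eddy. The gradient injects variance at the wavevectors $mqn$, at a finite total rate $W\propto|g|^2$. Without cutoffs the total jump rate is $2\omega|p|^\gamma$, and $\ln|p|$ performs a nonarithmetic random walk whose steps have finite mean. By (12),

$$\langle|p^+|^{-1/2}\rangle\le CM_0^{-1/2}|p|^{-1/2},$$

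so the mean step is positive. Now take $h_r=2\langle1-\cos(rp\cdot e)\rangle_e$ in (7). The key renewal theorem$^{11}$ shows that $r^{-\gamma}\psi_r$ is bounded and tends pointwise to a constant $c_0>0$.

With cutoffs, (21) holds with $\tilde w=|p|^{-1/2}$ and $\bar w=\max(1,|p|)^{-1/2}$, again by (12). The operator $E$ maps bounded functions to $O(\bar w)$, since the eddies with $L>1$ have finite total rate. Also $E1=(1-T')1^<$, because the process conserves probability. Dominated convergence in (22) gives $r^{-\gamma}\psi_r'\to c_0$ boundedly. Hence $S_2\sim c_0Wr^{2/3}$, which is the first half of (5).

Along the successive jumps $p_j$, the mean of $|p_j|^{-1/2}$ decays geometrically. The same is then true of $|p_j|^{-\zeta}$, by Jensen's inequality for $\zeta<1/2$ and by one application of (12) for $\zeta>1/2$. The stationary spectrum $\mathcal C$ therefore satisfies

$$\int\min(|p|^2,|p|^\gamma)\,|p|^{-\zeta}\,\mathcal C(dp)\le C_\zeta|g|^2\qquad(0<\zeta<1).\tag{23}$$

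It remains to evaluate the third order source. An eddy adds $\sigma L(g\cdot n)u$ to $\theta\circ\phi$. Terms linear in $\theta$ have zero mean, which leaves

$$\begin{aligned}\mathcal S(\psi)=i\int_{\mathcal E'}\Big\{&\sigma(Lg\cdot n)^3\sum_{\mathbf m}\tau_{\mathbf m}\psi(\mathbf mqn)\\&+3Lg\cdot n\int\mathcal C(dp)\Big[\sin(2Lp\cdot n)\sum_m|u_m|^2\psi(mqn,\,p-mqn,\,-p)\\&\qquad+\sigma\sin^2(Lp\cdot n)\sum_{\mathbf m}\tau_{\mathbf m}\psi\big((0,p,-p)+\mathbf mqn\big)\Big]\Big\},\end{aligned}\tag{24}$$

where $\mathcal E'$ is the ensemble with cutoff and $\sigma$ is averaged.

Each weight we need is at most $\rho^\zeta$ for some $\zeta\in[\nu,b+\delta]$. In every term of (24) we have $\rho\le Q$, and in the middle term also $\rho\le|p|$. For the eddies with $L\le1$, the first term is then finite. The other two, integrated over $L$, are $O(|p|^{1+\zeta})$ for $|p|<1$. For $|p|\ge1$ they are $O(|p|^{\gamma\zeta})$, as one sees by bounding the sines by $C(L|p|)^{\gamma\zeta}$. By (23), these eddies give an absolutely convergent and bounded contribution.

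For the outer eddies, the terms containing $\mathcal C$ are at most

$$C(q_*)\,|g|\,L_*^{-1-\gamma}\int\min(1,L_*|p|)^{1+\nu}\,\mathcal C(dp)\le C(q_*)\,|g|^3L_*^{\nu-\gamma},$$

which is small. Their first term grows with $L_*$. Altogether,

$$-i\,\hat g\cdot\mathcal S(\Psi')/|g|^3=L_*^{1/3}\langle n_1^4\rangle\big[q_*^b\,\hat G(\lambda)+O(q_*^{b/2})\big]+O(1).\tag{25}$$

This is positive when $q_*$ and then $L_*$ are large. Since $S_3(2r)=-8i\,\hat g\cdot\mathcal S(\psi_r')$, we obtain the second half of (5).

Finally we justify the steady state formulas as limits. For $\kappa>0$ the eddies have finite total rate. The correlators at time $t$ are then convergent sums over sequences of kicks, with exponential damping between kicks. Discarding $q>C_0\kappa^{-3/4}$ lowers $\Omega'$ by at most $CC_0^{-4/3}\kappa\sum|k_j|^2$, while diffusion adds $\kappa\sum|k_j|^2$. For large $C_0$ the damping is therefore at least $\Omega'$, and the same holds for the pair.

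The spectrum is consequently bounded by $\mathcal C$ at all times and converges to it. The third order term with $j$ kicks is dominated by $|\mathcal S|(|T'|^j|h_r/\Omega'|)$, where $|\mathcal S|$ is (24) with moduli taken inside the integrals. By (21) this is $O(2^{-j})$. Both limits, $t\to\infty$ and $\kappa\to0$, may thus be taken term by term, and the proof is complete.

The skewness $S_3/S_2^{3/2}$ in these flows is asymptotic to a positive multiple of $r^{\lambda-1}$. At $\lambda=1$ it tends to a nonzero constant, as the experiments suggest. For $\lambda<1$ it diverges, a possibility raised in Ref. 3 on the basis of a model damping.

The interval in (5) cannot be extended below $2/3$. Whenever the one point moments of $\theta$ are finite, Hölder's inequality gives $|S_3|\le C_\zeta S_2^{\zeta}$ for every $\zeta<1$. The upper end is the K41 value, and it is also the order at which the third moments of $\delta\theta$ and $\delta\Theta$ differ. The whole anomalous range is thus realized, apart from its endpoints.

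Our flows were designed for the purpose. They are white in time, their eddies are discontinuous plane waves, and they do not solve the Navier–Stokes equation. We have also taken $\kappa\to0$ before $r\to0$, so the derivative skewness itself has not been computed. Within these limits, (5) shows that incompressibility, isotropy, Kolmogorov scaling and the complete statistics of pair dispersion together do not determine $\lambda$. An explanation of the measured value has to use more information about the velocity field than these.
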